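# Matrix inequalities for the Green function without a priori bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the minimal positive Green function of a complete nonparabolic $n$-manifold, and let $b=G^{1/(2-n)}$. Park proved that $\operatorname{Hess}b^2\le 10g$, assuming nonnegative sectional curvature, parallel Ricci curvature, Euclidean volume growth and an a priori Hessian bound. We remove the last two assumptions and prove
$$\operatorname{Hess}b^2\le 2\big(1+\sqrt{1-|\nabla b|^4}\,\big)g\le 4g .$$
The first inequality is an identity on $\mathbb R^n$ and is strict on every other manifold. It persists, with a controlled error, when the Ricci tensor is nonnegative but not parallel. We also obtain the optimal constant $2$ in all directions tangent to the level sets of $b$. On Kähler manifolds with nonnegative bisectional curvature we prove the sharp bound for the complex Hessian of $b^2$ with no further assumption, which solves a problem posed by Park.

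## 1. Introduction

Throughout, $(M^n,g)$ is complete, connected and nonparabolic, with $n\ge3$. Fix $x\in M$ and put $r=d(x,\cdot)$ and $M^*=M\setminus\{x\}$. Let $G$ be the minimal positive Green function with pole $x$, normalized so that $G\sim r^{2-n}$ at $x$, and set $b=G^{1/(2-n)}$. On $\mathbb R^n$ we have $b=r$ and $\operatorname{Hess}b^2=2g$.

### Previous results

Colding [Co, Theorem 3.1] proved that $\operatorname{Ric}\ge0$ implies $|\nabla b|\le1$, and that equality at one point of $M^*$ forces $M=\mathbb R^n$. This is an elliptic analogue of the Li–Yau inequality [LY]. The known elliptic analogues of the matrix inequalities of Hamilton [H] and Cao–Ni [CN] are as follows.

1. Park [P1, Theorem 1.1] assumes Euclidean volume growth, $\nabla\operatorname{Ric}=0$, nonnegative sectional curvature along $\nabla G$, and a global upper bound for $\operatorname{Hess}b^2$. She concludes that a bound $\operatorname{Hess}b^2\le Cg$ with $C\ge10$ propagates from the pole to all of $M^*$. In Remark 1.2 she notes that her argument tolerates curvature errors measured in powers of $G$, and asks about errors measured in powers of $r$. In Remark 2.4 she raises the possibility of the constant $4$.

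2. For Kähler manifolds with nonnegative bisectional curvature, Park [P2, Theorem 1.2] states a propagation theorem for the complex Hessian. It assumes both a bound near the pole and a global a priori bound. She poses the problem of removing these assumptions [P2, Remark 3.1].

3. Manea and Reznikov [MR] prove a sharp Hessian inequality for the Green function of $-\Delta+n(n-2)k/4$ on closed Einstein manifolds with $\sec\ge k>0$. In the nonparabolic setting they show that $\operatorname{Hess}b^2\le2g$ holds on flat manifolds. They also show that it **fails** on $N\times\mathbb R^l$ for large $l$, where $N$ is a closed Einstein manifold with $\sec\ge0$ and positive scalar curvature.

### New results

For a symmetric two-tensor $S$, let $S_+$ be its positive part and $|S|$ its Hilbert–Schmidt norm.

**Theorem A.** *Suppose that $\operatorname{Ric}\ge0$ and that, for constants $K,L\ge0$,*
$$\sec\ge-Kb^{-2},\qquad|\nabla\operatorname{Ric}|\le Lb^{-3}\qquad\text{on }M^*.\tag{1.1}$$
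*Then, with $C_n$ depending only on $n$,*
$$\big|(\operatorname{Hess}b^2-2g)_+\big|^2+4|\nabla b|^4\le4+C_n\big(K^{2/3}+K^2+L\big).\tag{1.2}$$
*In particular, if $\sec\ge0$ and $\nabla\operatorname{Ric}=0$, then*
$$\operatorname{Hess}b^2\le2\Big(1+\sqrt{1-|\nabla b|^4}\Big)g\le4g.\tag{1.3}$$
*In this case, equality in the first inequality of (1.3) on a single nonzero vector implies $M=\mathbb R^n$.*

Theorem A assumes neither Euclidean volume growth nor any Hessian bound. Since $b\le r$, condition (1.1) follows from $\sec\ge-Kr^{-2}$ and $|\nabla\operatorname{Ric}|\le Lr^{-3}$. So for $\operatorname{Ric}\ge0$ the theorem also answers the question in [P1, Remark 1.2]. It applies, for example, to all smoothly asymptotically conical manifolds with $\operatorname{Ric}\ge0$.

The next theorem shows that the failure found in [MR] is confined to one eigenvalue.

**Theorem B.** *If $\sec\ge0$ and $\nabla\operatorname{Ric}=0$, then $\operatorname{Hess}\log b\le b^{-2}g$. Equivalently,*
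$$\operatorname{Hess}b^2\le2g+4\,db\otimes db.\tag{1.4}$$
*Thus $\operatorname{Hess}b^2\le2g$ on $\ker db$, and at most one eigenvalue of $\operatorname{Hess}b^2$ exceeds $2$. The coefficient $2$ is optimal on every such manifold.*

In the Kähler case no correction term is needed, and no condition on $\nabla\operatorname{Ric}$.

**Theorem C.** *If $(M,g,J)$ is Kähler with nonnegative holomorphic bisectional curvature, then*
$$\tfrac12\big[\operatorname{Hess}b^2(v,v)+\operatorname{Hess}b^2(Jv,Jv)\big]\le2|v|^2\qquad\text{for all }v\in TM^*.\tag{1.5}$$
*Equality for a single $v\ne0$ implies that $M$ is flat $\mathbb C^{n/2}$.*

The trace of (1.5) is exactly Colding's estimate.

Section 6 contains two complements. First, the hypotheses of [P1, Theorem 1.1] as stated force $M=\mathbb R^n$. Hence Theorem A contains that theorem, and dropping Euclidean volume growth is what admits other examples with parallel Ricci tensor, such as $N\times\mathbb R^l$ with $l\ge3$. Second, $\sec\ge0$ alone gives no dimensional bound for $\operatorname{Hess}b^2$, so the dependence on $L$ in (1.2) cannot be dropped.

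We do not claim that the uniform constant $4$ in (1.3) is optimal. By (1.3) and [MR], the best constant valid in all dimensions lies in $(2,4]$.

### Method

We apply the maximum principle to support functions built from frames that rotate to first order. This device is standard (see [BCD, Lemma 5]), and [MR] use it in the Einstein case. In our setting it produces a term $\langle\nabla b^2,e\rangle\operatorname{Ric}(\nabla b^2,e)$, which in general has no sign when the metric is not Einstein. The main observation is that, for the quantity on the left of (1.2), this term becomes part of a perfect square. Theorem B has a different proof, which compares $G$ with the Green function of $M\times\mathbb R^2$.

## 2. Preliminaries

Our curvature convention is $R(X,Y,X,Y)=\sec(X,Y)\,|X\wedge Y|^2$ and $R_{ij}=\sum_kR_{ikjk}$.

In normal coordinates at $x$, the functions $\varepsilon^{n-2}G(\varepsilon y)$ converge to $|y|^{2-n}$ as $\varepsilon\to0$. By interior elliptic estimates the convergence is smooth away from $0$. Hence, with no curvature assumption,
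$$\nabla b=\partial_r+o(1),\qquad\operatorname{Hess}b^2=2g+o(1)\qquad(r\to0).\tag{2.1}$$

In Sections 2–5 we have $\operatorname{Ric}\ge0$. Then $G$ is comparable, up to dimensional constants, to $\int_r^\infty t\,dt/\operatorname{Vol}B_x(t)$ [LY, Theorem 5.2]. So $G\to0$ at infinity and $\log b:M^*\to\mathbb R$ is proper. Put
$$u=b^2,\qquad A=\operatorname{Hess}u,\qquad q=\frac{|\nabla u|^2}{2u}=2|\nabla b|^2 .$$
Harmonicity of $G$ and Colding's estimate give
$$\operatorname{tr}A=\Delta u=nq,\qquad0\le q\le2 .$$

We use the standard commutation formulas
$$(\nabla_XA)(X,Y)=(\nabla_YA)(X,X)+R(X,Y,X,\nabla u),\tag{2.2}$$
$$\operatorname{div}A=n\,dq+\operatorname{Ric}(\nabla u,\cdot),\tag{2.3}$$
$$(\Delta A)_{ij}=nq_{ij}+R_{ik}A_{kj}+R_{jk}A_{ki}-2R_{ikjl}A_{kl}+T_{ij},\tag{2.4}$$
where $T_{ij}=(\nabla_iR_{jk}+\nabla_jR_{ik}-\nabla_kR_{ij})u_k$. Repeated indices are summed here; from now on all sums are written out.

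Differentiating $uq=\frac12|\nabla u|^2$ once and twice, and using (2.2), we get
$$u\nabla q=(A-qg)\nabla u,\tag{2.5}$$
$$u\operatorname{Hess}q+du\otimes dq+dq\otimes du+qA=\nabla_{\nabla u}A+R(\cdot,\nabla u,\cdot,\nabla u)+A^2.\tag{2.6}$$

A *lower support function* for $\Phi$ at $p$ is a smooth function $\psi$ near $p$ with $\psi\le\Phi$ and $\psi(p)=\Phi(p)$. The following argument of Keller–Osserman type replaces all boundary conditions, both at the pole and at infinity.

**Lemma 2.1.** *Let $\Phi$ be continuous on $M^*$, and let $\gamma>1$ and $C\ge0$ be constants. Suppose that at each $p$ with $\Phi(p)>0$ there is a lower support function $\psi$ such that*
$$u\Delta\psi+Cb|\nabla\psi|\ge\Phi^\gamma\quad\text{at }p.$$
*Then $\Phi\le0$.*

*Proof.* The proper function $\ell=\log b$ satisfies $b|\nabla\ell|\le1$ and $0\le u\Delta\ell=(n-2)|\nabla b|^2\le n$. Let $k=2/(\gamma-1)$, so that $k\gamma=k+2$. For $\varepsilon>0$ and $\Lambda\ge1$, define
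$$\varphi=\varepsilon(1-\ell^2/\Lambda^2)^{-k}$$
on the relatively compact set $\{|\ell|<\Lambda\}\subset M^*$. By the chain rule,
$$u\Delta\varphi+Cb|\nabla\varphi|\le C'\varepsilon\Lambda^{-1}(1-\ell^2/\Lambda^2)^{-k-2}=C'\Lambda^{-1}\varepsilon^{1-\gamma}\varphi^\gamma,$$
with $C'=C'(n,C,\gamma)$. Take $\Lambda$ so large that the right side is at most $\varphi^\gamma$.

Suppose that $\Phi-\varphi$ is positive somewhere. Since $\varphi\to\infty$ as $|\ell|\to\Lambda$, it attains a positive maximum at some point $p$. Then $\psi-\varphi$ has a local maximum at $p$, so $\nabla\psi=\nabla\varphi$ and $\Delta\psi\le\Delta\varphi$ there. This gives $\Phi(p)^\gamma\le\varphi(p)^\gamma$, a contradiction.

Hence $\Phi\le\varphi$. Let $\Lambda\to\infty$ and then $\varepsilon\to0$. ∎

## 3. Proof of Theorem A

Define
$$\mathcal L=u\Delta-(n-2)\langle\nabla u,\nabla\,\cdot\,\rangle,\qquad m=|(A-2g)_+|,\qquad\Psi=m^2+q^2 .$$
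Then $\Psi$ is continuous on $M^*$ and equals the left side of (1.2).

Fix $p\in M^*$ and an orthonormal eigenbasis $e_1,\dots,e_n$ of $A(p)$, with eigenvalues $\lambda_i$. At $p$ put
$$\delta_i=\lambda_i-q,\qquad\beta_i=u_i^2/u,\qquad\mu_i=(\lambda_i-2)_+,\qquad I=\{i:\lambda_i>2\}.$$
Then $\sum\delta_i=0$ and $\sum\beta_i=2q$. Since $q\le2$, we have $\delta_i\ge\mu_i>0$ for $i\in I$. Equations (2.5) and (2.6) give
$$u_iq_i=\delta_i\beta_i,\qquad u|\nabla q|^2=\sum_j\delta_j^2\beta_j,\tag{3.1}$$
$$uq_{ii}=(\nabla_{\nabla u}A)_{ii}+R(e_i,\nabla u,e_i,\nabla u)+\delta_i(\lambda_i-2\beta_i).\tag{3.2}$$
Summing (3.2) over $i$ recovers Colding's identity
$$\mathcal Lq=\sum_j\delta_j^2+\operatorname{Ric}(\nabla u,\nabla u).\tag{3.3}$$

### Step 1. A rotating frame

Let $W=\nabla u(p)/(2u(p))$. For $v\in T_pM$ define the skew-symmetric endomorphism
$$\Omega_vY=\langle Y,W\rangle v-\langle Y,v\rangle W .$$
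Let $E_i(\exp_pv)$ be the parallel transport of $e^{\Omega_v}e_i$ along $t\mapsto\exp_p(tv)$. This defines a smooth orthonormal frame near $p$. Put $a_i=A(E_i,E_i)$ and $\Omega_k=\Omega_{e_k}$.

Differentiate $a_i$ along the geodesics $\exp_p(te_k)$, using $Ae_i=\lambda_ie_i$ and the skew-symmetry of $\Omega_k$. At $p$ this gives $\nabla a_i=(\nabla A)_{ii}$ and
$$\Delta a_i=(\Delta A)_{ii}+4\sum_k(\nabla_kA)(\Omega_ke_i,e_i)+2\sum_k(A-\lambda_ig)(\Omega_ke_i,\Omega_ke_i).\tag{3.4}$$

We have $\Omega_ke_i=W_ie_k-\langle e_i,e_k\rangle W$. By (2.2), (2.3) and (3.1),
$$\begin{aligned}4u\sum_k(\nabla_kA)(\Omega_ke_i,e_i)&=2u_i(\operatorname{div}A)(e_i)-2(\nabla_iA)(e_i,\nabla u)\\&=2n\delta_i\beta_i+2u_i\operatorname{Ric}(\nabla u,e_i)-2\langle\nabla u,\nabla a_i\rangle-2R(e_i,\nabla u,e_i,\nabla u).\end{aligned}$$
Since $(A-\lambda_ig)e_i=0$ and $uW_j^2=\beta_j/4$,
$$\begin{aligned}2u\sum_k(A-\lambda_ig)(\Omega_ke_i,\Omega_ke_i)&=2u\Big[-n\delta_iW_i^2+\sum_j(\delta_j-\delta_i)W_j^2\Big]\\&=-\frac n2\delta_i\beta_i+\frac12\sum_j\delta_j\beta_j-q\delta_i .\end{aligned}$$
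Substituting these two formulas, (2.4) and (3.2) into (3.4), we obtain
$$\mathcal La_i=n\delta_i\Big(\lambda_i-\frac{\beta_i}2\Big)-q\delta_i+\frac12\sum_j\delta_j\beta_j+\kappa_i+uT_{ii},\tag{3.5}$$
where
$$\kappa_i=2u\sum_jR_{ijij}(\lambda_i-\lambda_j)+(n-2)R(e_i,\nabla u,e_i,\nabla u)+2u_i\operatorname{Ric}(\nabla u,e_i).$$
By (1.1) and $|\nabla u|\le2b$, we have $|uT_{ii}|\le6L$.

### Step 2. The support function

Let
$$\psi=\sum_{i\in I}(a_i-2)^2+q^2 .$$
The diagonal of a symmetric matrix is the image of its vector of eigenvalues under a doubly stochastic matrix. Convexity of $t\mapsto(t-2)_+^2$ therefore gives $\sum_i(a_i-2)_+^2\le m^2$. For $i\in I$ we have $a_i>2$ near $p$. So $\psi$ is a lower support function for $\Psi$ at $p$.

Use (3.1), (3.3) and (3.5), and discard the nonnegative terms $u|\nabla a_i|^2$. At $p$ we get
$$\tfrac12\mathcal L\psi\ge P+Q-6\sqrt n\,Lm,\tag{3.6}$$
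where, with $s=\sum_i\mu_i\le\sqrt n\,m$,
$$P=n\sum_i\mu_i\delta_i\Big(\lambda_i-\frac{\beta_i}2\Big)+q\Big(\sum_j\delta_j^2-\sum_i\mu_i\delta_i\Big)+\sum_j\Big(\delta_j^2+\frac s2\delta_j\Big)\beta_j,$$
$$Q=\sum_i\mu_i\kappa_i+q\operatorname{Ric}(\nabla u,\nabla u).$$

### Step 3. The term $P$

Let $\beta'=\sum_{j\notin I}\beta_j$. For $i\in I$,
$$\lambda_i-\frac{\beta_i}2=\delta_i+\frac{2q-\beta_i}2\ge\mu_i+\frac{\beta'}2 .$$
So the first term of $P$ is at least $n\sum\mu_i^3+\frac n2m^2\beta'$. The second term is nonnegative, because $\delta_i\ge\mu_i>0$ on $I$.

In the third term, the summands with $j\in I$ are nonnegative, and each other summand is at least $-s^2\beta_j/16$. The third term is therefore at least $-\frac n{16}m^2\beta'$. Altogether,
$$P\ge n\sum_i\mu_i^3\ge m^3.\tag{3.7}$$

### Step 4. The term $Q$

With $u$, $\nabla u$ and $A$ fixed at $p$, the expression $Q=Q(R)$ is a linear function of the algebraic curvature tensor $R$.

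*Claim: if $R$ has nonnegative sectional curvature, then $Q(R)\ge0$.*

On symmetric two-tensors consider the symmetric bilinear form
$$\mathcal R(S,S')=\sum_{i,j,k}R_{ik}S_{ij}S'_{jk}-\sum_{i,j,k,l}R_{ikjl}S_{ij}S'_{kl}.$$
In an eigenbasis of $S$, with eigenvalues $s_i$, one has the classical formula
$$\mathcal R(S,S)=\frac12\sum_{i,j}R_{ijij}(s_i-s_j)^2\ge0 .$$
Take $S=(A-2g)_+$ and $D=du\otimes du/(2u)$. Then
$$4u\,\mathcal R(S,D)=2\sum_i\mu_i\big[u_i\operatorname{Ric}(\nabla u,e_i)-R(e_i,\nabla u,e_i,\nabla u)\big],$$
$$2u\,\mathcal R(D,D)=q\operatorname{Ric}(\nabla u,\nabla u).$$
Since $t\mapsto(t-2)_+$ is nondecreasing and $1$-Lipschitz,
$$2u\sum_{i,j}\mu_iR_{ijij}(\lambda_i-\lambda_j)=u\sum_{i,j}R_{ijij}(\mu_i-\mu_j)(\lambda_i-\lambda_j)\ge2u\,\mathcal R(S,S).$$
Adding these three relations gives
$$Q\ge2u\,\mathcal R(S+D,S+D)+n\sum_i\mu_iR(e_i,\nabla u,e_i,\nabla u)\ge0,$$
which proves the claim.

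Let $R^1$ be the algebraic curvature tensor of constant curvature $1$. By (1.1), the claim applies to $R+(K/u)R^1$. A direct computation, with $\delta_i\le\mu_i+2$, $q\le2$ and $\beta_i\le4$, gives
$$\frac{Q(R^1)}u=\sum_i\mu_i\big[2n\delta_i+2(n-2)q+n\beta_i\big]+2(n-1)q^2\le C(n)(1+m^2).$$
Consequently
$$Q\ge-C(n)K(1+m^2).\tag{3.8}$$

### Step 5. Conclusion

By (3.6)–(3.8), there is a constant $c=c(n)$ such that
$$\tfrac12\mathcal L\psi\ge m^3-c\,(K+Km^2+Lm)\quad\text{at }p.$$
Put $m_0=\max\{(6cK)^{1/3},\,6cK,\,(6cL)^{1/2}\}$. If $m(p)\ge m_0$, each of the three error terms is at most $m^3/6$, so
$$\mathcal L\psi\ge m^3\quad\text{at }p.\tag{3.9}$$

Let $\Phi=\Psi-4-m_0^2$. Since $q\le2$, we have $m^2\ge\Phi+m_0^2$. Thus wherever $\Phi>0$, (3.9) applies and gives
$$u\Delta\psi+2(n-2)\,b|\nabla\psi|\ge\Phi^{3/2}.$$
Lemma 2.1, applied with the support functions $\psi-4-m_0^2$, yields $\Phi\le0$. This proves (1.2). Inequality (1.3) follows because the largest eigenvalue of $A$ is at most $2+m$.

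Finally, let $K=L=0$, so that $m_0=0$. Suppose that equality holds in the first inequality of (1.3) on a nonzero vector at $p$. Then $\Psi(p)=4$, so $\psi$ has a local maximum at $p$ and $\mathcal L\psi(p)\le0$. By (3.9), $m(p)=0$. Hence $|\nabla b|(p)=1$, and Colding's rigidity statement gives $M=\mathbb R^n$. ∎

## 4. Proof of Theorem C

Nonnegative bisectional curvature implies $\operatorname{Ric}\ge0$, so Section 2 applies. Extend all tensors complex-linearly. In our convention, the curvature hypothesis says that
$$R(Z,\bar Y,\bar Z,Y)\ge0\qquad\text{for all }Y,Z\in T^{1,0}M.$$

Let $\lambda$ be the largest eigenvalue of the Hermitian form $A(Z,\bar Y)$ on $T^{1,0}M^*$. For $Z=(v-\sqrt{-1}Jv)/\sqrt2$, the number $A(Z,\bar Z)$ is the left side of (1.5). So we must prove that $\lambda\le2$.

Fix $p\in M^*$ and a unitary eigenbasis $Z_1,\dots,Z_{n/2}$ at $p$, with eigenvalues $\lambda_k$ and $\lambda_1=\lambda(p)$. Subscripts $k$ and $\bar k$ refer to $Z_k$ and $\bar Z_k$. At $p$,
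$$\sum_k\lambda_k=\frac n2q,\qquad\sum_k|u_k|^2=uq,\qquad\delta:=\lambda_1-q\ge0 .$$

We need three consequences of the Kähler condition. First, $R(\bar Z_k,\bar Z_1,\cdot,\cdot)=0$, so $\nabla_{\bar k}A_{k\bar1}=\nabla_{\bar1}A_{k\bar k}$. Hence
$$\sum_k\nabla_{\bar k}A_{k\bar1}=\frac n2q_{\bar1}.\tag{4.1}$$

Second, the Ricci form is a closed $(1,1)$-form, so $T_{1\bar1}=0$ in (2.4). The curvature terms in the $1\bar1$ component of (2.4) involve only the $(1,1)$-part of $A$, and we obtain
$$(\Delta A)_{1\bar1}=nq_{1\bar1}+2\sum_kR(Z_1,\bar Z_k,\bar Z_1,Z_k)(\lambda_1-\lambda_k)\ge nq_{1\bar1}.\tag{4.2}$$

Third, if $\xi$ is the $(1,0)$-part of $\nabla u$, then $R(Z_1,\nabla u,\bar Z_1,\nabla u)=R(Z_1,\bar\xi,\bar Z_1,\xi)\ge0$. Also $A^2(Z_1,\bar Z_1)=|AZ_1|^2\ge\lambda_1^2$. So (2.6) gives
$$uq_{1\bar1}+2\operatorname{Re}(u_1q_{\bar1})\ge(\nabla_{\nabla u}A)_{1\bar1}+\lambda_1\delta.\tag{4.3}$$

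Put $w=u_1(p)/u(p)$. Choose holomorphic normal coordinates $z^k$ at $p$ with $\partial_{z^k}=Z_k$ at $p$. Let $Z$ be the unit $(1,0)$-field obtained by normalizing
$$\partial_{z^1}+w\sum_{k\ge2}z^k\partial_{z^k}.$$
At $p$ we have $Z=Z_1$ and $\nabla_kZ=wZ_k$ for $k\ge2$, while $\nabla_1Z$ and all $\nabla_{\bar k}Z$ vanish.

The function $a=A(Z,\bar Z)$ is a lower support function for $\lambda$ at $p$. Write $a-\lambda_1=(A-\lambda_1g)(Z,\bar Z)$, and note that $Z_1$ lies in the kernel of this Hermitian form at $p$. Differentiating gives $\nabla a=(\nabla A)_{1\bar1}$ at $p$, and
$$\begin{aligned}\Delta a&=(\Delta A)_{1\bar1}+4\operatorname{Re}\Big(w\sum_{k\ge2}\nabla_{\bar k}A_{k\bar1}\Big)+2|w|^2\sum_{k\ge2}(\lambda_k-\lambda_1)\\&\ge nq_{1\bar1}+2n\operatorname{Re}(wq_{\bar1})-4\operatorname{Re}(wa_{\bar1})-n|w|^2\delta,\end{aligned}$$
by (4.1) and (4.2). Multiplying by $u$ and applying (4.3), we find
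$$u\Delta a\ge n\langle\nabla u,\nabla a\rangle-4\operatorname{Re}(u_1a_{\bar1})+n\delta\Big(\lambda_1-\frac{|u_1|^2}u\Big).$$
Since $|u_1|^2/u\le q$ and $|\nabla u|\le2b$, it follows that
$$u\Delta a+C(n)\,b|\nabla a|\ge n(\lambda-q)^2\quad\text{at }p.\tag{4.4}$$

Where $\lambda>2$, the right side of (4.4) is at least $(\lambda-2)^2$. Lemma 2.1, with $\Phi=\lambda-2$ and $\gamma=2$, gives $\lambda\le2$.

If $\lambda(p)=2$, then $a$ has a local maximum at $p$, and (4.4) forces $q(p)=2$. Colding's rigidity statement then shows that $M$ is Euclidean. ∎

## 5. Proof of Theorem B

Let $H(y,t)$ be the heat kernel based at $x$. Then
$$G=c_n\int_0^\infty H\,dt,\qquad c_n=\frac{4\pi^{n/2}}{\Gamma(\alpha)},\qquad\alpha=\frac{n-2}2 .$$
To integrate Hamilton's inequality in time we need the following sharp estimate, which requires only $\operatorname{Ric}\ge0$.

**Proposition 5.1.** *If $\operatorname{Ric}\ge0$, then on $M^*$*
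$$\int_0^\infty\frac H{2t}\,dt\le\frac{n-2}{b^2}\int_0^\infty H\,dt.$$

*Proof.* On $\bar M=M\times\mathbb R^2$, away from $(x,0)$, define
$$h(y,z,t)=H(y,t)e^{-|z|^2/4t},\qquad F=c_n\int_0^\infty h\,dt,\qquad F_1=c_n\int_0^\infty\frac ht\,dt .$$
In this proof, $\nabla$ and $\Delta$ refer to $\bar M$.

We may differentiate under the integrals. For small $t$ this follows from the Gaussian upper bound and local parabolic estimates. For large $t$ it follows from local parabolic estimates, the Harnack inequality and nonparabolicity.

Moreover, $h$ and $th$ tend to $0$ as $t\to0$ and as $t\to\infty$. For the second limit, the Li–Yau inequality shows that $t^{n/2}H$ is nondecreasing, so $tH(y,t)\le2^{n/2}\int_t^{2t}H(y,t')\,dt'\to0$.

The heat kernel of $\bar M$ is $h/(4\pi t)$. Hence $\Delta h=\partial_th-h/t$, and
$$\Delta F=-F_1.\tag{5.1}$$
Since $c_{n+2}=\pi c_n/\alpha$, the normalized Green function of $\bar M$ is $\bar G=F_1/(4\alpha)$.

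The Li–Yau inequality on $M$ states that $|\nabla\log H|^2\le\partial_t\log H+\frac n{2t}$. The factor $e^{-|z|^2/4t}$ adds $|z|^2/(4t^2)$ to both sides, so
$$\frac{|\nabla h|^2}h\le\partial_th+\frac n{2t}h .$$
Multiplying by $c_nt$ and integrating by parts gives
$$c_n\int_0^\infty t\,\frac{|\nabla h|^2}h\,dt\le\alpha F .$$
By the Cauchy–Schwarz inequality, $|\nabla F|^2\le\alpha FF_1$. Together with (5.1), this yields
$$\Delta F^{1+1/\alpha}=\Big(1+\frac1\alpha\Big)F^{1/\alpha}\Big(-F_1+\frac{|\nabla F|^2}{\alpha F}\Big)\le0 .$$

Let $\rho=(r^2+|z|^2)^{1/2}$. The Cheeger–Yau bound $H\ge(4\pi t)^{-n/2}e^{-r^2/4t}$ [CY] gives $F\ge\rho^{2-n}$, that is, $F^{1+1/\alpha}\ge\rho^{-n}$. On the other hand, $\bar G=(1+o(1))\rho^{-n}$ at the pole, and $\bar G\to0$ at infinity.

For each $\varepsilon>0$, the superharmonic function $(1+\varepsilon)F^{1+1/\alpha}+\varepsilon-\bar G$ is therefore positive near the pole and near infinity. By the maximum principle it is positive everywhere. Letting $\varepsilon\to0$ gives
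$$F_1\le4\alpha F^{1+1/\alpha}.$$
At $z=0$ we have $F=G$ and $F^{1/\alpha}=b^{-2}$, so this is the assertion. ∎

*Proof of Theorem B.* Hamilton [H] proved that on a closed manifold with $\sec\ge0$ and $\nabla\operatorname{Ric}=0$, every positive solution $f$ of the heat equation for $t>0$ satisfies $\operatorname{Hess}\log f\ge-g/(2t)$. Equivalently,
$$\operatorname{Hess}f(v,v)+2\eta\,df(v)+\eta^2f+\frac f{2t}|v|^2\ge0\qquad\text{for all }v\text{ and all }\eta\in\mathbb R.\tag{5.2}$$

We check that (5.2) holds for $f=H$ on the noncompact manifold $M$. Each nonflat irreducible de Rham factor of the universal cover is Einstein. Its Einstein constant is positive, because a Ricci-flat manifold with $\sec\ge0$ is flat. By Myers' theorem, the universal cover is thus $N\times\mathbb R^l$ with $N$ closed (possibly a point).

The heat kernel of $N\times\mathbb R^l$ is a product, so it satisfies the logarithmic form of the inequality. The lift of $H$ is the sum of the translates of this kernel under the deck group, with locally smooth convergence. Since (5.2) is linear in $f$, it holds for $H$.

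Now fix a point of $M^*$ and a tangent vector $v$ there. Take $\eta=-dG(v)/G$ and integrate (5.2) over $t\in(0,\infty)$. By Proposition 5.1,
$$\operatorname{Hess}G(v,v)-\frac{dG(v)^2}G+\frac{n-2}{b^2}\,G\,|v|^2\ge0 .$$
Since $\log G=(2-n)\log b$, this says that $\operatorname{Hess}\log b\le b^{-2}g$. The identity
$$\operatorname{Hess}b^2=2b^2\operatorname{Hess}\log b+4\,db\otimes db$$
gives (1.4). The statement about eigenvalues follows from the min–max principle. Optimality of the coefficient $2$ follows from (2.1), applied to vectors in $\ker db$. ∎

## 6. The role of the hypotheses

In [P1, Theorem 1.1], nonnegativity is assumed only for the sectional curvatures of planes containing $\nabla G$. The next proposition shows that Theorem A nevertheless covers that statement.

**Proposition 6.1.** *Suppose that $M$ has Euclidean volume growth, that $\nabla\operatorname{Ric}=0$, and that $R(\nabla G,V,\nabla G,V)\ge0$ for all $V$. Then $M=\mathbb R^n$.*

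*Proof.* Approaching $x$ along radial geodesics and using (2.1), we find $\sec\ge0$ at $x$. Since $\operatorname{Ric}$ is parallel, $\operatorname{Ric}\ge0$ everywhere.

The universal cover is a product of Einstein manifolds. A factor with positive Einstein constant would be compact and of dimension at least $2$. This would give $\operatorname{Vol}B_x(t)=O(t^{n-2})$, contrary to the volume assumption. Hence $\operatorname{Ric}=0$. The form $R(\nabla G,\cdot,\nabla G,\cdot)$ is then nonnegative and trace-free, so it vanishes.

Suppose that $M$ is not flat. Einstein metrics are real analytic [DK], so there is a least $k\ge0$ with $\nabla^kR(x)\ne0$. In a parallel frame along a unit-speed geodesic $\exp_x(tv)$,
$$R=\frac{t^k}{k!}\nabla^k_{v,\dots,v}R(x)+O(t^{k+1}),\qquad\nabla b=v+o(1).$$
Divide the identity $R(\nabla b,\cdot,\nabla b,\cdot)=0$ by $t^k$ and let $t\to0$. This gives $(\nabla^k_{v,\dots,v}R)(v,\cdot,v,\cdot)=0$ at $x$.

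So the Jacobi operator along radial geodesics is $O(t^{k+1})$, uniformly in $v$. Jacobi fields with $Y(0)=0$ therefore satisfy $Y(t)=tY'(0)+O(t^{k+4})$. Hence in normal coordinates the metric differs from the Euclidean metric by $O(r^{k+3})$. Since the metric is smooth, $R=O(r^{k+1})$, which contradicts the choice of $k$.

Thus $M$ is flat, and a complete flat manifold with Euclidean volume growth is $\mathbb R^n$. ∎

**Proposition 6.2.** *For every $n\ge3$ there are complete metrics $g_j$ on $\mathbb R^n$, with $\sec\ge0$ and converging uniformly to the Euclidean metric, such that no bound $\operatorname{Hess}b_j^2\le Cg_j$ holds with $C$ independent of $j$. For even $n$ these metrics are Kähler.*

Thus the term $L$ in (1.2) cannot be omitted. Likewise, Theorem C fails for the real Hessian with any dimensional constant.

*Proof.* For $j\ge2$ choose a smooth concave function $\phi_j$ on $[0,\infty)$ with $\phi_j(\rho)=\rho$ near $0$ and $\phi_j'=1-1/j$ for $\rho\ge j^{-2}$. Let $g_j$ be the product metric on $\Sigma_j\times\mathbb R^{n-2}$, where
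$$\Sigma_j=(\mathbb R^2,\,d\rho^2+\phi_j^2d\theta^2).$$
Then $\sec\ge0$ and $(1-1/j)^2g_{\rm Euc}\le g_j\le g_{\rm Euc}$. For even $n$ the metric is Kähler. Put the pole at $x=(1,0,\dots,0)$.

By the Li–Yau bounds and Colding's estimate, $G_j(y)$ is comparable to $|y-x|^{2-n}$ and $|\nabla G_j|\le C|y-x|^{1-n}$, uniformly in $j$. Every subsequential limit of $G_j$ is therefore a fundamental solution of the Euclidean Laplacian that vanishes at infinity. Hence $u_j=b_j^2$ converges pointwise to $|y-x|^2$.

Suppose that $\operatorname{Hess}u_j\le Cg_j$ for all $j$. Since $\Delta u_j\ge0$, we get $|\operatorname{Hess}u_j|\le C_1$. The circle $\{\rho=j^{-2}\}\times\{0\}$ has length at most $2\pi j^{-2}$, and parallel transport around it rotates $T\Sigma_j$ by the angle $2\pi/j$. So on this circle the $\Sigma_j$-component of $\nabla u_j$ satisfies
$$2\sin(\pi/j)\,|\nabla^{\Sigma_j}u_j|\le2\pi C_1j^{-2}.$$

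It follows that $|\nabla^{\Sigma_j}u_j|(0)\le C_2/j$. Integrating along radial geodesics gives
$$|u_j(y)-u_j(0)|\le C_2|y|/j+C_1|y|^2\qquad\text{for }y\in\mathbb R^2\times\{0\}.$$
In the limit, $\big||y-x|^2-1\big|\le C_1|y|^2$. This is false for $y=tx$ with $t>0$ small. ∎
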